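\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\longto}{\longrightarrow}

\begin{document}
\title{The Hilbert-Kunz density function of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

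\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\geq 2$, and let $I$ be an $\m$-primary ideal. We prove that the rescaled Hilbert functions of the rings $R/I^{[q]}$ converge uniformly, with error $O(1/q)$, to a compactly supported Lipschitz function whose integral is $e_{HK}(R,I)$. This extends Trivedi's theorem from standard graded rings to all local rings. In the local case, convergence was known only off a countable set.

The result holds for modules, and for the $\fa$-adic filtration whenever $\fa$ has codimension at least two. The codimension condition, the error term and the Lipschitz regularity are all optimal. For $\m$-primary $\fa$ we bound the slopes of the density function in terms of $d$, the multiplicity of $\fa$ and the number of generators of $I$. As a consequence, every graded family of $\m$-primary ideals in an analytically unramified ring has a locally Lipschitz density function.
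\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\geq 2$, and let $M$ be a finitely generated $R$-module. Write $q=p^n$, and let $I^{[q]}$ denote the $q$-th Frobenius power of an ideal $I$. If $I$ is $\m$-primary then, by Monsky [Mo], the Hilbert-Kunz multiplicity
$$e_{HK}(M,I)=\lim_{n\to\infty}\ell(M/I^{[q]}M)/q^d$$
exists.

For standard graded rings, Trivedi [T, Theorem~1.1] refined this number to a function. She proved that the functions $\ell(M/I^{[q]}M)_{\lfloor xq\rfloor}/q^{d-1}$ converge uniformly to a continuous compactly supported function, the {\em Hilbert-Kunz density function}, whose integral is $e_{HK}(M,I)$. Trivedi and Watanabe [TW] extended this to ${\mathbb N}$-graded domains. In [T] it is asked whether the theory carries over to a local ring with its $\m$-adic filtration.

To state the local problem, let $\fa, I\subseteq\m$ be ideals such that $\fa+I$ is $\m$-primary. A {\em good filtration} $\sM=\{M_t\}_{t\in\Z}$ of $M$ is a descending chain of submodules such that $M_t=M$ for $t\leq 0$, and $\fa M_t\subseteq M_{t+1}$ with equality for $t\gg 0$. The basic example is $M_t=\fa^tM$. Put
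\begin{equation}\label{def}
H_q(\sM,t)=\ell\left(\frac{M_t+I^{[q]}M}{M_{t+1}+I^{[q]}M}\right),\qquad
f_n(x)=\frac{H_q(\sM,\lfloor xq\rfloor)}{q^{d-1}}.
\end{equation}

The closest earlier work is that of Meng and Mukhopadhyay [MM]. They study the {\em $h$-function} $h(x)=\lim_n\ell(M/(\fa^{\lceil xq\rceil}+I^{[q]})M)/q^d$, which for $\m$-primary ideals had been introduced by Taylor [Ta]. They show that $h$ is continuously differentiable off a countable subset of $(0,\infty)$, and that the density functions converge to $h'$ at the points where $h$ is differentiable [MM, Introduction, Theorems~A and B]. Outside the graded case, convergence at every point and continuity of the limit are left open there, even for $\fa=\m$. We prove both, with a uniform error term.

\begin{thm}\label{t1}
Suppose that $\dim M/\fa M\leq d-2$; this always holds if $\fa$ is $\m$-primary. Then $\{f_n\}_n$ converges to a function $f=HKd(M,I;\fa):\R\longto\R$, which does not depend on the good filtration $\sM$. For each $b>0$ there is a constant $C$ such that
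$$|f_n(x)-f(x)|\leq C/q\quad\mbox{and}\quad |f(x)-f(x')|\leq C|x-x'|,$$
for all $n\geq 0$ and all $x,x'\leq b$. If $I$ is $\m$-primary then one can take $b=\infty$, the function $f$ has compact support, and
$$e_{HK}(M,I)=\int_\R f(x)\,dx.$$
Conversely, if $\dim M/\fa M>d-2$ then, for the $\fa$-adic filtration, $\{f_n\}_n$ does not converge to a continuous function on $\R$.
\end{thm}

The theorem of [T] is recovered by localizing a graded module at the irrelevant ideal and filtering it by degree. Theorem~\ref{t1} also shows that the $h$-function is differentiable everywhere, with locally Lipschitz derivative. In every dimension, the error $O(1/q)$ cannot be improved and $f$ need not be differentiable (Section~4).

In codimension one the sequence $\{f_n(x)\}_n$ can diverge at a point $x>0$, even when $R$ is a domain (Example~\ref{ex4}). Nevertheless the rate $1/q$ survives for every $\fa$, provided we allow the variable to move by $O(1/q)$.

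\begin{thm}\label{t2}
With no condition on $\dim M/\fa M$, let $f(x)=\limsup_nf_n(x)$ for $x>0$. For each $b>0$ there are constants $\delta$ and $C$ such that, for all $n\geq 0$,
$$f\Big(x+\frac{\delta}{q}\Big)-\frac{C}{q}\ \leq\ f_n(x)\ \leq\ f\Big(x-\frac{\delta}{q}\Big)+\frac{C}{q}
\qquad\mbox{if}\quad\frac{2\delta}{q}\leq x\leq b-\frac{\delta}{q}.$$
If $\dim M/\fa M\leq d-1$ then also $\int_0^b|f_n-f|\leq C/q$. If $I$ is $\m$-primary then one can take $b=\infty$.
\end{thm}

For $\m$-primary $\fa$ the Lipschitz constant can be made explicit. Let $e(\fa,M)=\lim_t d!\,\ell(M/\fa^tM)/t^d$, and let $x_+=\max\{x,0\}$.

\begin{thm}\label{t3}
Let $\fa$ be $\m$-primary and let $I$ be generated by $\mu\geq 1$ elements. Put $F(x)=e(\fa,M)\,x_+^{d-1}/(d-1)!$. Then $f=HKd(M,I;\fa)$ satisfies
\begin{equation}\label{slope}
-(\mu-1)\big(F(x')-F(x)\big)\ \leq\ f(x')-f(x)\ \leq\ F(x')-F(x),\qquad\mbox{for all}\quad x\leq x'.
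\end{equation}
\end{thm}

The upper bound is attained in every dimension, and the lower bound is attained in dimension two for every $\mu\geq 2$. The lower bound is modelled on a classical fact that goes back to Macaulay [Mac]: the Hilbert function of an Artinian quotient of $k[[y,z]]$ by $\mu$ elements drops by at most $\mu-1$ at each step (see [B] and [HW, Proposition~3.7]).

Since (\ref{slope}) involves $\fa$ only through its multiplicity, it passes to limits of filtrations. Recall that a {\em graded family of $\m$-primary ideals} is a sequence $\{\fa_t\}$ with $\fa_t=R$ for $t\leq 0$, with $\fa_t$ $\m$-primary for $t>0$, and with $\fa_s\fa_t\subseteq\fa_{s+t}$ for $s,t\geq 0$.

\begin{thm}\label{t4}
Let $R$ be analytically unramified, let $\{\fa_t\}$ be a graded family of $\m$-primary ideals, and let $I\subseteq\m$ be generated by $\mu\geq 1$ elements. Then
$$h(x)=\lim_{n\to\infty}\ell\big(R/(\fa_{\lfloor xq\rfloor}+I^{[q]})\big)/q^d$$
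exists and is differentiable on $\R$. Its derivative $f$ satisfies {\rm (\ref{slope})} with
$$F(x)=e\,x_+^{d-1}/(d-1)!,\quad\mbox{where}\quad e=\lim_{N\to\infty} e(\fa_N,R)/N^d.$$
In particular $f$ is locally Lipschitz. If $I$ is $\m$-primary and $\fa_t\subseteq\m^{\lfloor\epsilon t\rfloor}$ for some $\epsilon>0$ and all $t\geq 0$, then $f$ has compact support and integral $e_{HK}(R,I)$.
\end{thm}

No finite generation is assumed here, so the theorem applies to the ideals of any real valuation centered at $\m$. (A different kind of density function for non-Noetherian filtrations, not involving Frobenius powers, is studied in [DT].) Our method leaves the following open.

\vspace{5pt}

\noindent{\bf Question}\quad Is $h$ still differentiable for a graded family that is not $\m$-primary, if $\dim R/\fa_1\leq d-2$ and $I$ is $\m$-primary?

\vspace{5pt}

The difficulty in the local case is that the initial forms of the elements of $I^{[q]}$ need not be generated by the $q$-th powers of a fixed set of forms. So there is no syzygy bundle on the tangent cone to which the arguments of [T] apply. Instead we bound the rise and the fall of $H_q(\sM,t)$ separately.

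Section~2 contains the proofs of Theorems~\ref{t1} and \ref{t2}. The bound on the rise (Lemma~\ref{l2}) is in the spirit of the monotonicity results of [MM]. We combine it with a comparison of successive Frobenius direct images of $M$, an idea taken from [Mo] and [T]. The main new point is the bound on the fall (Proposition~\ref{p2}), which comes from a truncated Koszul complex on two elements of $\fa$. Theorems~\ref{t3} and \ref{t4} are proved in Section~3, and Section~4 gives the examples.

\section{Main existence theorem}

We keep the hypotheses of the introduction, and begin with two reductions.

\begin{rmk}\label{r1}
(1) There is a flat local extension $R\to R'$, where $R'$ is complete with maximal ideal $\m R'$ and algebraically closed residue field. It preserves lengths, dimensions and good filtrations. Hence, for Theorems~\ref{t1}--\ref{t3}, we may assume that $R$ is complete and that $k=R/\m$ is algebraically closed. The Frobenius map of $R$ is then finite.

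(2) Given $b>0$, choose an integer $N\geq b+1$. For $0\leq t\leq bq$ we have $(\fa^N)^{[q]}M\subseteq\fa^{Nq}M\subseteq M_{t+1}$. So replacing $I$ by $I+\fa^N$ does not change any $f_n$ on $(-\infty,b]$. It is therefore enough to prove Theorems~\ref{t1} and \ref{t2} when $I$ is $\m$-primary and $b=\infty$.

Both reductions are in force throughout this section.
\end{rmk}

\begin{notations}\label{n1}
\begin{enumerate}
\item The letters $C$, $c$, $t_0$ denote positive constants, with $c$ and $t_0$ integers. They may be enlarged from one line to the next, but never depend on $q$, $t$ or $x$.
\item $S=\oplus_{t\geq 0}\fa^t$ is the Rees algebra, and $\fN=\m\oplus S_+$ is its graded maximal ideal. For $y\in\fa$, we write $y^*$ for $y$ viewed in $S_1$. Since $k$ is infinite, $y^*$ can be chosen outside any finite set of primes not containing $S_+$. Note that $\dim S/\fa^jS=d$ for $j\geq 1$.
\item $\gr\sM=\oplus_{t\geq 0}M_t/M_{t+1}$ is a finitely generated graded $S$-module, of dimension $\dim M$.
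\item For $\delta\geq 0$, we write $\sM[\delta]$ for the good filtration $\{M_{t-\delta}\}_t$. We write $\sM'\subseteq\sM$ if $M'_t\subseteq M_t$ for all $t$. Any two good filtrations of $M$ satisfy $\sM'\subseteq\sM[\delta]$ for some $\delta$.
\end{enumerate}
\end{notations}

Since $I$ is $\m$-primary, we can choose $c$ such that
\begin{equation}\label{e1}
\m^{cq}\subseteq I^{[q]},\quad\mbox{and}\quad M_t\subseteq I^{[q]}M\ \mbox{ for all }t>cq.
\end{equation}
In particular the functions $f_n$ vanish outside a fixed compact interval. Also $M/M_{t+1}$ is supported in $\Supp(M/\fa M)$. So, for each fixed $t$,
\begin{equation}\label{e2}
H_q(\sM,t)=O(q^{\dim M/\fa M}).
\end{equation}

\begin{lemma}\label{l1}
Let $W=\oplus_{t\geq 0}W_t$ be a finitely generated graded $S$-module of dimension $\leq e$, where $e\geq 0$, and let $c$ be given. There are $C$ and $t_0$ such that, for all $q$,
\begin{enumerate}
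\item $\sum_{t\leq cq}\ell(W_t/I^{[q]}W_t)\leq Cq^e$;
\item if $e\geq 1$ then $\ell(W_t/I^{[q]}W_t)\leq Cq^{e-1}$ for $t_0\leq t\leq cq$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\m^{cq}\subseteq I^{[q]}$. Put $B_{i,t}=\m^iW_t/\m^{i+1}W_t$, so that
$$\ell(W_t/I^{[q]}W_t)\leq\sum_{i<cq}\ell(B_{i,t}).$$
We have $\fN^sW\subseteq\oplus_t\m^{s-t}W_t$, where $\m^j=R$ for $j\leq 0$. Therefore
\begin{equation}\label{e3}
\sum_{i+t<s}\ell(B_{i,t})\leq\ell(W/\fN^sW)\leq Cs^e,\quad\mbox{for all}\quad s\geq 1.
\end{equation}
Taking $s=2cq$ gives (1).

Now $B=\oplus B_{i,t}$ is a finitely generated bigraded module over a $k$-algebra generated in bidegrees $(1,0)$ and $(0,1)$. It has a finite filtration whose factors $D$ are shifts of bigraded quotient domains of this algebra. If the domain has no nonzero element of bidegree $(0,1)$, then $D_{i,t}=0$ for all large $t$ and all $i$. Otherwise such an element acts injectively on $D$, so $\sum_{i<cq}\ell(D_{i,t})$ is nondecreasing in $t$. For $t\leq cq$ this sum is then at most its average over the range $(cq,2cq]$. By (\ref{e3}) the average is at most $C(3cq)^e/(cq)$. This proves (2).
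\end{proof}

\begin{lemma}\label{l2}
Let $\sM'\subseteq\sM$ be good filtrations of $M$. Then there are $C$ and $t_0$ such that
$$H_q(\sM',t)\leq H_q(\sM,t)+Cq^{d-2},\quad\mbox{for all $q$ and all $t\geq t_0$}.$$
\end{lemma}

\begin{proof}
Put $J=I^{[q]}$ and $B_t=(M_t+JM)/(M'_t+JM)$. Computing the length of $(M_t+JM)/(M'_{t+1}+JM)$ in two ways gives
$$H_q(\sM',t)-H_q(\sM,t)=\ell(B_{t+1})-\ell(B_t).$$
The graded $S$-module $\oplus_tB_t$ is a quotient of $W/JW$, where $W=\oplus_tM_t/M'_t$. The module $W$ is finitely generated and killed by a power of $\fa$, so $\dim W\leq d$.

Choose $y\in\fa$ such that $y^*$ lies in no minimal prime of $W$, other than those containing $S_+$. Let $U$ be the quotient of $W/y^*W$ by its $S_+$-torsion submodule. Then $\dim U\leq d-1$, and $U$ agrees with $W/y^*W$ in large degrees. Hence, for $t\geq t_0$,
$$\ell(B_{t+1})-\ell(B_t)\leq\ell(B_{t+1}/y^*B_t)\leq\ell(U_{t+1}/JU_{t+1}).$$
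If $t+1\leq cq$ then the last term is at most $Cq^{d-2}$, by Lemma~\ref{l1}~(2). If $t+1>cq$ then $B_{t+1}=0$, by (\ref{e1}).
\end{proof}

Applying the lemma to $\sM\subseteq\sM[1]$ gives
\begin{equation}\label{e4}
H_q(\sM,t)\leq H_q(\sM,t-1)+Cq^{d-2},\quad\mbox{for}\quad t\geq t_0,
\end{equation}
and therefore
\begin{equation}\label{e5}
f_n(x')\leq f_n(x)+C(x'-x+1/q),\quad\mbox{for}\quad t_0/q\leq x\leq x'.
\end{equation}
Applying Lemma~\ref{l1}~(2) to $\gr\sM$, we also get
\begin{equation}\label{e6}
0\leq f_n(x)\leq C,\quad\mbox{for}\quad x\geq t_0/q.
\end{equation}

\begin{lemma}\label{l3}
Let $\sM$ and $\sN$ be good filtrations of finitely generated modules $M$ and $N$. Suppose there is a map $\phi:M\to N$ whose cokernel has dimension $\leq d-1$. Then there are $C$, $t_0$ and an integer $\delta\geq 0$ such that
$$H_q(\sN,t+\delta)\leq H_q(\sM,t)+Cq^{d-2},\quad\mbox{for all $q$ and all $t\geq t_0$}.$$
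\end{lemma}

\begin{proof}
The module $N'=\phi(M)$ has two good filtrations, $\sA=\{\phi(M_t)\}$ and $\sB=\{N_t\cap N'\}$; the second is good by the Artin-Rees lemma. Clearly $H_q(\sA,t)\leq H_q(\sM,t)$. Choose $\delta$ with $\sB\subseteq\sA[\delta]$. By Lemma~\ref{l2}, for $t\geq t_0$,
$$H_q(\sB,t+\delta)\leq H_q(\sA,t)+Cq^{d-2}\leq H_q(\sM,t)+Cq^{d-2}.$$
Let $W=\oplus_tN_t/(N_t\cap N'+N_{t+1})$. This is the graded module of the induced filtration of $N/N'$, so $\dim W\leq d-1$. With $J=I^{[q]}$, the cokernel of the natural map
$$\frac{N_t\cap N'+JN'}{N_{t+1}\cap N'+JN'}\longto\frac{N_t+JN}{N_{t+1}+JN}$$
is a quotient of $W_t/JW_t$, and it vanishes for $t>cq$. By Lemma~\ref{l1}~(2) we get $H_q(\sN,t)\leq H_q(\sB,t)+Cq^{d-2}$ for $t\geq t_0$. The two inequalities together prove the lemma.
\end{proof}

We now compare $f_n$ with $f_{n+1}$.

\begin{prop}\label{p1}
There are constants $s$, $C$ and $\gamma\geq t_0$, with $t_0$ as in {\rm (\ref{e5})}, such that for all $m\geq s$ and all $x\geq\gamma/p^m$,
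$$f_{m+1}(x+\gamma/p^m)\leq f_m(x)+C/p^m\quad\mbox{and}\quad f_m(x+\gamma/p^m)\leq f_{m+1}(x)+C/p^m.$$
\end{prop}

\begin{proof}
Let $F^r_*M$ denote $M$ viewed as an $R$-module through the $r$-th iterate of Frobenius. Filter it by $F^r_*\sM=\{F^r_*(M_{p^rt})\}_t$. This filtration is good, because $\fa^{[p^r]}\fa^u=\fa^{u+p^r}$ for $u\gg 0$. Since $k$ is perfect and $I^{[q]}F^r_*M=F^r_*(I^{[p^rq]}M)$, we have
$$\frac{H_q(F^r_*\sM,t)}{p^{rd}q^{d-1}}=\frac{1}{p^r}\sum_{j=0}^{p^r-1}f_{n+r}\left(\frac{p^rt+j}{p^rq}\right).$$
By (\ref{e5}) it follows that, for $t\geq t_0$,
\begin{equation}\label{e7}
f_{n+r}\Big(\frac{t+1}{q}\Big)-\frac{C}{q}\ \leq\ \frac{H_q(F^r_*\sM,t)}{p^{rd}q^{d-1}}\ \leq\ f_{n+r}\Big(\frac{t}{q}\Big)+\frac{C}{q}.
\end{equation}

Choose $s$ such that every nilpotent element of $R$ has $p^s$-th power zero. Let $\Lambda$ be the set of primes $P$ with $\dim R/P=d$. For $P\in\Lambda$, the fraction field $K$ of $R/P$ is finite over that of $k[[X_1,\ldots,X_d]]$, so $[K:K^p]=p^d$. Hence, for $r\geq s$, the module $(F^r_*M)_P$ is a $K$-vector space of dimension $p^{rd}\ell(M_P)$.

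The localization of $R$ at the complement of $\cup_{P\in\Lambda}P$ is $\prod_{P\in\Lambda}R_P$. Over this ring the modules $(F^s_*M)^{\oplus p^d}$ and $F^{s+1}_*M$ become isomorphic. Clearing denominators, we get maps between these two modules, in both directions, with cokernels of dimension $\leq d-1$.

We apply Lemma~\ref{l3} to both maps, divide by $p^{(s+1)d}q^{d-1}$, and use (\ref{e7}) and (\ref{e5}). This gives an integer $\delta$ such that
$$f_{n+r'}\Big(\frac{t+\delta+1}{q}\Big)\leq f_{n+r}\Big(\frac{t}{q}\Big)+\frac{C}{q},\quad\mbox{for}\quad t\geq t_0\quad\mbox{and}\quad\{r,r'\}=\{s,s+1\}.$$
Put $\gamma=p^s\max\{\delta+2,t_0\}$ and $m=n+s$. Given $x\geq\gamma/p^m$, take $t=\lceil xq\rceil$. Then $t\geq t_0$, $x\leq t/q$ and $(t+\delta+1)/q\leq x+\gamma/p^m$. Applying (\ref{e5}) on both sides of the last inequality proves the proposition.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t2}}:\quad
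By (\ref{e1}), (\ref{e5}) and (\ref{e6}), the function $f=\limsup_nf_n$ is bounded on $(0,\infty)$, vanishes for large $x$, and satisfies
\begin{equation}\label{e8}
f(x')\leq f(x)+C(x'-x),\quad\mbox{for}\quad 0<x\leq x'.
\end{equation}
Let $m>n\geq s$ and $x\geq\gamma/q$. Put $\sigma=\sum_{i=n}^{m-1}\gamma/p^i<2\gamma/q$. Iterating Proposition~\ref{p1} gives
$$f_m(x+\sigma)\leq f_n(x)+2C/q\quad\mbox{and}\quad f_n(x+\sigma)\leq f_m(x)+2C/q.$$
By (\ref{e5}), after enlarging $C$, we may replace $\sigma$ by $2\gamma/q$ in both inequalities. Taking the upper limit over $m$, we get
$$f(x+2\gamma/q)\leq f_n(x)+C/q\quad\mbox{and}\quad f_n(x+2\gamma/q)\leq f(x)+C/q.$$
This is the first assertion for $n\geq s$, with $\delta=2\gamma$. The finitely many $n<s$ are covered by enlarging $C$, as all the functions involved are bounded.

By this assertion and (\ref{e8}), for $x\geq 2\delta/q$,
$$|f_n(x)-f(x)|\leq f(x-\delta/q)-f(x+\delta/q)+C/q.$$
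The left side vanishes outside a fixed bounded interval. Hence its integral over $[2\delta/q,\infty)$ is at most $\int_{\delta/q}^{3\delta/q}f+O(1/q)=O(1/q)$. If $\dim M/\fa M\leq d-1$ then the $f_n$ are uniformly bounded, by (\ref{e2}) and (\ref{e6}). In that case the integral over $(0,2\delta/q)$ is $O(1/q)$ as well. \hfill$\Box$

\vspace{10pt}

It remains to show that, in codimension at least two, $H_q(\sM,t)$ cannot fall abruptly. We need an estimate for Koszul homology. Estimates of this type are well known (see [S]); we include a short proof.

\begin{lemma}\label{l4}
Let $N\neq 0$ be a finitely generated module of dimension $e$. Let $h_1,\ldots,h_\mu\in\m$ be elements such that $h_1,\ldots,h_e$ is a system of parameters for $N$. Then $\ell\big(H_1(h_1^q,\ldots,h_\mu^q;N)\big)=O(q^e)$.
\end{lemma}

\begin{proof}
Let ${\bf h}$ be a sequence of elements and let $u,v\in R$. There are standard exact sequences
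$$H_1({\bf h};N)\to H_1({\bf h},u;N)\to H_0({\bf h};N),$$
$$H_i({\bf h},u;N)\to H_i({\bf h},uv;N)\to H_i({\bf h},v;N).$$
By the first, the length in question is at most
$$\ell\big(H_1(h_1^q,\ldots,h_e^q;N)\big)+(\mu-e)\,\ell\big(H_0(h_1^q,\ldots,h_e^q;N)\big).$$
By the second, $\ell(H_i(h_1^q,\ldots,h_e^q;N))\leq q^e\,\ell(H_i(h_1,\ldots,h_e;N))$ for all $i$.
\end{proof}

\begin{prop}\label{p2}
If $\dim M/\fa M\leq d-2$ then there is a constant $C$ such that
$$|H_q(\sM,t)-H_q(\sM,t-1)|\leq Cq^{d-2},\quad\mbox{for all $q$ and all $t\in\Z$}.$$
\end{prop}

\begin{proof}
We may assume $M\neq 0$. Write $H_q(t)=H_q(\sM,t)$. The upper bound for $H_q(t)-H_q(t-1)$ follows from (\ref{e4}) for $t\geq t_0$, and from (\ref{e2}) for $t<t_0$. We prove the lower bound.

Let $Q=\gr\sM$. The finitely generated $R$-module $Q/S_+Q$ is supported in $\Supp(M/\fa M)$. So no prime of $\Supp Q$ of dimension $>d-2$ contains $S_+$. By prime avoidance we can therefore choose $y,z\in\fa$ such that
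$$Q'=Q/(y^*,z^*)Q\quad\mbox{has dimension}\quad\leq d-2.$$
Put $\bar M=M/(y,z)M$. The graded module of the induced filtration of $\bar M$ is a quotient of $Q'$, so $\dim\bar M\leq d-2$. These choices do not depend on $q$.

Let $J=I^{[q]}$ and $L=M/JM$, and let $L_t$ be the image of $M_t$ in $L$. The Koszul complex of $y,z$ on $L$ has the subcomplex
$$0\longto L_{t-1}\longto L_t^{\oplus 2}\longto L_{t+1}\longto 0,$$
with quotient
$$K:\quad 0\longto L/L_{t-1}\longto (L/L_t)^{\oplus 2}\longto L/L_{t+1}\longto 0.$$
The Euler characteristic of $K$ is $H_q(t)-H_q(t-1)$. By the long exact homology sequence,
\begin{equation}\label{e9}
H_q(t-1)-H_q(t)\leq\ell\big(H_1(K)\big)\leq\ell\big(L_{t+1}/(y,z)L_t\big)+\ell\big(H_1(y,z;L)\big).
\end{equation}
We show that both terms on the right are $O(q^{d-2})$, uniformly in $t$.

\vspace{5pt}

\noindent(A)\quad Filter $L_{t+1}/(y,z)L_t$ by the images of the $L_j$, for $j\geq t+1$. Since $(y,z)L_{j-1}\subseteq(y,z)L_t$, the $j$-th factor is a quotient of $L_j/(L_{j+1}+(y,z)L_{j-1})$. Hence it is a quotient of $Q'_j/JQ'_j$, and it is zero for $j>cq$. By Lemma~\ref{l1}~(1),
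$$\ell\big(L_{t+1}/(y,z)L_t\big)\leq\sum_{j\leq cq}\ell(Q'_j/JQ'_j)\leq Cq^{d-2}.$$

\noindent(B)\quad The sequence $0\to JM\to M\to L\to 0$ gives an exact sequence
$$H_1(y,z;M)\stackrel{\alpha}{\longto}H_1(y,z;L)\longto JM/(y,z)JM\stackrel{\beta}{\longto}\bar M.$$
The module $H_1(y,z;M)$ is independent of $q$ and is supported in $\Supp\bar M$. The image of $\alpha$ is a quotient of it that is killed by $J\supseteq\m^{cq}$. Hence $\ell(\im\alpha)=O(q^{d-2})$.

Fix generators $h_1,\ldots,h_\mu$ of $I$, not necessarily minimal, that begin with a system of parameters for $\bar M$. The map
$$\pi:\bar M^{\oplus\mu}\longto JM/(y,z)JM,\qquad (m_i)_i\mapsto\sum_ih_i^qm_i,$$
is well defined and surjective. It kills the Koszul boundaries of $h_1^q,\ldots,h_\mu^q$, and $\beta\pi$ is the first Koszul differential on $\bar M$. So $\ker\beta$ is a quotient of $H_1(h_1^q,\ldots,h_\mu^q;\bar M)$. By Lemma~\ref{l4}, $\ell(\ker\beta)=O(q^{d-2})$. Therefore $\ell(H_1(y,z;L))=O(q^{d-2})$.

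\vspace{5pt}

The proposition now follows from (\ref{e9}).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t1}}:\quad
Suppose $\dim M/\fa M\leq d-2$. By Proposition~\ref{p2},
\begin{equation}\label{e10}
|f_n(x)-f_n(x')|\leq C(|x-x'|+1/q),\quad\mbox{for all}\quad x,x'\in\R.
\end{equation}
The $f_n$ vanish for $x<0$ and for $x>c+1$. So $f=\limsup_nf_n$ is a compactly supported Lipschitz function on $\R$. Theorem~\ref{t2} now gives $|f_n(x)-f(x)|=O(1/q)$, uniformly for $x\geq 2\delta/q$. For $x<2\delta/q$, both $f_n(x)$ and $f(x)$ are $O(1/q)$, by (\ref{e10}) and the vanishing for negative $x$. This proves the two estimates.

Apply Lemma~\ref{l3} to the identity map of $M$, with two good filtrations, and let $n\to\infty$. We find that each of the two limit functions is bounded by the other on $(0,\infty)$. So $f$ does not depend on $\sM$.

Since $\sum_tH_q(\sM,t)=\ell(M/I^{[q]}M)$, we have $\int_\R f_n=\ell(M/I^{[q]}M)/q^d$. Uniform convergence on a common compact support gives $\int_\R f=e_{HK}(M,I)$.

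Finally, suppose $\dim M/\fa M\geq d-1$ and $M_t=\fa^tM$. Since $I^{[q]}\subseteq\m^q$, the numbers
$$f_n(0)=\ell\big(M/(\fa+I^{[q]})M\big)/q^{d-1}$$
are bounded below by a positive constant. As $f_n(x)=0$ for $x<0$, no pointwise limit can be continuous at $0$. \hfill$\Box$

\section{Slopes of the density function and graded families}

In this section $\fa$ is $\m$-primary, while $I$ need not be. The next proposition holds in any characteristic, for a local ring with infinite residue field.

\begin{notations}\label{n2}
Let $Q=\gr\sM$. Choose $y,z\in\fa$ such that $y^*$ lies in no associated prime of $Q$, and $z^*$ in no associated prime of $Q/y^*Q$, other than $\fN$. At every prime of $\Supp Q$ that contains $y^*,z^*$ and differs from $\fN$, the elements $(y^*)^N,(z^*)^N$ then form a regular sequence on $Q$, for each $N\geq 1$. Hence the numbers
$$\varepsilon_0=\ell(0:_Qy^*)\quad\mbox{and}\quad\varepsilon_N=\ell\big(H_1((y^*)^N,(z^*)^N;Q)\big),\quad N\geq 1,$$
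are finite. For an ideal $J$ generated by $\mu\geq 1$ elements $h_1,\ldots,h_\mu$, put
$$\lambda(t)=\ell(M/M_t),\qquad\lambda_J(t)=\ell\big(M/(M_t+JM)\big),\qquad H_J(t)=\lambda_J(t+1)-\lambda_J(t).$$
\end{notations}

\begin{prop}\label{p3}
For every such ideal $J$ the following hold.
\begin{enumerate}
\item If $t\leq t'$ then $H_J(t')-H_J(t)\leq\ell(Q_{t'})-\ell(Q_t)+\varepsilon_0$.
\item The function $\kappa=\lambda_J+(\mu-1)\lambda$ satisfies
$$\kappa(t+N)-2\kappa(t)+\kappa(t-N)\geq-\mu\varepsilon_N,\quad\mbox{for all $t\in\Z$ and $N\geq 1$}.$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) $H_J$ is the Hilbert function of a graded quotient of $Q$. Multiplication by $y^*$ on this quotient gives
$$H_J(j)-H_J(j-1)\leq\ell\big((Q/y^*Q)_j\big)=\ell(Q_j)-\ell(Q_{j-1})+\ell\big((0:_Qy^*)_{j-1}\big).$$
Now sum over $t<j\leq t'$.

(2) For a module $P$ of finite length, let $Z(P)$ be the kernel of the map $(h_1,\ldots,h_\mu):P^{\oplus\mu}\to P$, and let $\zeta(P)=\ell(Z(P))$. Then
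$$\zeta(P)=(\mu-1)\ell(P)+\ell(P/JP).$$
Hence $\zeta(P)\leq\mu\ell(P)$, the function $\zeta$ does not increase on passing to a quotient, and $\kappa(t)=\zeta(M/M_t)$. Moreover the functor $Z$ is left exact. So $\zeta$ does not increase on passing to a submodule, and $\zeta(P)\leq\zeta(P')+\zeta(P/P')$ for $P'\subseteq P$.

Consider the following quotient of the Koszul complex of $y^N,z^N$ on $M$:
$$M/M_{t-N}\stackrel{\alpha}{\longto}(M/M_t)^{\oplus 2}\stackrel{\beta}{\longto}M/M_{t+N}.$$
It has a finite filtration whose factors are the complexes $Q_{j-2N}\to Q_{j-N}^{\oplus 2}\to Q_j$, for $0\leq j<t+N$. These are distinct graded pieces of the Koszul complex of $(y^*)^N,(z^*)^N$ on $Q$. Hence $\ell(\ker\beta/\im\alpha)\leq\varepsilon_N$, and
$$2\kappa(t)\leq\zeta(\im\alpha)+\zeta(\ker\beta/\im\alpha)+\zeta(\im\beta)\leq\kappa(t-N)+\mu\varepsilon_N+\kappa(t+N).\qedhere$$
\end{proof}

\begin{rmk}
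For $M=R=k[[y,z]]$ with the $\m$-adic filtration, we have $\varepsilon_1=0$. Then assertion (2) reads $H_J(t-1)-H_J(t)\leq\mu-1$, which is the classical bound recalled in the introduction.
\end{rmk}

\noindent{\bf Proof of Theorem~\ref{t3}}:\quad
We make the reduction of Remark~\ref{r1}~(1). If $\dim M<d$ then $f=F=0$, so we assume $\dim M=d$. Apply Proposition~\ref{p3} to $J=I^{[q]}$, which has $\mu$ generators. By Theorem~\ref{t1} and the theory of Hilbert polynomials,
$$H_J(t)/q^{d-1}\to f(x)\quad\mbox{and}\quad\ell(Q_t)/q^{d-1}\to F(x),\quad\mbox{whenever}\quad q\to\infty,\ t/q\to x.$$
So Proposition~\ref{p3}~(1) gives the upper bound in (\ref{slope}).

For the lower bound we must show that $g=f+(\mu-1)F$ is nondecreasing. Fix $N\geq 1$ and put
$$D(j)=\kappa(Nj+N)-\kappa(Nj)=\sum_{t=Nj}^{Nj+N-1}\big(H_J(t)+(\mu-1)\ell(Q_t)\big).$$
Given $x\leq x'$, let $j=\lfloor xq/N\rfloor$ and $j'=\lfloor x'q/N\rfloor$. By Proposition~\ref{p3}~(2),
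$$D(j')-D(j)\geq-\mu\varepsilon_N(j'-j).$$
Divide by $Nq^{d-1}$ and let $q\to\infty$. If $d\geq 3$ we get $g(x')\geq g(x)$. If $d=2$ we get
$$g(x')-g(x)\geq-\mu(x'-x)\,\varepsilon_N/N^2,$$
and it suffices to prove that $\varepsilon_N=o(N^2)$.

When $d=2$, the elements $y^*,z^*$ form a system of parameters for $Q$; let $e$ be its multiplicity. By Serre's theorem [BH, Theorem~4.7.6], the Koszul homology modules $H_i$ of $(y^*)^N,(z^*)^N$ on $Q$ satisfy
$$\ell(H_0)-\varepsilon_N+\ell(H_2)=N^2e.$$
By Lech's limit formula [Mat, Theorem~14.12], $\ell(H_0)/N^2\to e$. Also $H_2\subseteq H^0_\fN(Q)$, so $\ell(H_2)$ is bounded. Hence $\varepsilon_N=o(N^2)$. \hfill$\Box$

\vspace{10pt}

\noindent{\bf Proof of Theorem~\ref{t4}}:\quad
We use Cutkosky's volume $=$ multiplicity formula [C]. It states that, for a graded family of $\m$-primary ideals in an analytically unramified local ring of dimension $d$, the following two limits exist and are equal:
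\begin{equation}\label{e11}
\lim_{t\to\infty}\frac{d!\,\ell(R/\fa_t)}{t^d}=\lim_{N\to\infty}\frac{e(\fa_N,R)}{N^d}=e.
\end{equation}
Put $V(x)=e\,x_+^d/d!$, so that $V'=F$. For $N\geq 1$ put
$$V_N(x)=\frac{e(\fa_N,R)}{N^d}\,\frac{x_+^d}{d!}\quad\mbox{and}\quad h_N(x)=\int_0^{x/N}HKd(R,I;\fa_N)(u)\,du.$$
By Theorem~\ref{t3}, the functions $V_N-h_N$ and $h_N+(\mu-1)V_N$ are convex on $\R$.

Fix $N$, and choose $c$ with $\fa_N^c\subseteq\fa_1^N$. For $x>0$ let $t=\lfloor xq\rfloor$ and $\fb_t=\fa_N^{\lfloor t/N\rfloor+c}$. Then $\fb_t\subseteq\fa_t$, and so
$$0\leq\ell\big(R/(\fb_t+I^{[q]})\big)-\ell\big(R/(\fa_t+I^{[q]})\big)\leq\ell(R/\fb_t)-\ell(R/\fa_t).$$
Divide by $q^d$ and let $q\to\infty$. By Theorem~\ref{t1}, $\ell(R/(\fb_t+I^{[q]}))/q^d\to h_N(x)$. By (\ref{e11}), the right side tends to $V_N(x)-V(x)$. So every limit point of $\ell(R/(\fa_t+I^{[q]}))/q^d$ lies in the interval
$$\big[\,h_N(x)-(V_N(x)-V(x)),\ h_N(x)\,\big].$$
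By (\ref{e11}), the length of this interval tends to $0$ as $N\to\infty$. Hence $h(x)$ exists and equals $\lim_Nh_N(x)$. For $x\leq 0$ the same is trivially true.

It follows that $V-h$ and $h+(\mu-1)V$ are convex. Their sum $\mu V$ is differentiable, and the left derivative of a convex function is at most its right derivative. So both functions are differentiable. Their derivatives $F-f$ and $f+(\mu-1)F$ are nondecreasing, which is (\ref{slope}).

Under the last hypothesis of the theorem there is an $x_0$ such that $\fa_{\lfloor xq\rfloor}\subseteq I^{[q]}$ for all $x\geq x_0$ and all $q$. Then $h(x)=e_{HK}(R,I)$ for $x\geq x_0$, while $h(x)=0$ for $x\leq 0$. This proves the last assertion. \hfill$\Box$

\section{Examples}

In these examples $M=R$ carries the $\fa$-adic filtration, and $k$ is a perfect field of characteristic $p$. Graded rings are localized at the irrelevant ideal.

\subsection{The error term and the slopes}

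\begin{ex}\label{ex1}
Let $R=k[[y_1,\ldots,y_d]]$ and $\fa=I=\m$. For $0\leq t<q$ we have $H_q(t)=\binom{t+d-1}{d-1}$. So $f=F$ on $[0,1]$, and the upper bound in (\ref{slope}) is attained. At $x=t/q$, with $t=q-1$,
$$f_n(x)-f(x)=\frac{(t+1)\cdots(t+d-1)-t^{d-1}}{(d-1)!\,q^{d-1}}\geq\frac{(q-1)^{d-2}}{(d-1)!\,q^{d-1}}.$$
Thus the error $O(1/q)$ in Theorem~\ref{t1} is optimal.
\end{ex}

\begin{ex}\label{ex2}
Let $R=k[y,z]$, $\fa=\m$ and $I=\m^r$, so that $\mu=r+1$ and $F(x)=x_+$. Since Frobenius is flat, $R/I^{[q]}$ has the resolution
$$0\longto R(-(r+1)q)^{\oplus r}\longto R(-rq)^{\oplus(r+1)}\longto R.$$
Therefore $f(x)=x_+-(r+1)(x-r)_++r(x-r-1)_+$. On $[r,r+1]$ the slope of $f$ is $-(\mu-1)$, so the lower bound in (\ref{slope}) is attained. Note also that $f$ is not differentiable.
\end{ex}

\subsection{Segre products and differentiability}

\begin{ex}\label{ex3}
Let $d\geq 3$. Let $R$ be the Segre product of polynomial rings in $2$ and $d-1$ variables, and let $\fa=I=\m$. In each degree, $\m^{[q]}$ is the tensor product of the corresponding pieces of the Frobenius powers of the two irrelevant ideals. This gives the multiplicative formula of [T], namely $F-f=u_2u_{d-1}$, where
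$$u_r(x)=\frac{1}{(r-1)!}\sum_{i=1}^r(-1)^{i-1}\binom{r}{i}(x-i)_+^{r-1}.$$
We have $u_2(x)=2(x-1)$ on $[1,2]$ and $u_2(x)=x$ on $[2,\infty)$. If $d\geq 4$ then $u_{d-1}$ is differentiable and $u_{d-1}(2)>0$, so $f$ is not differentiable at $2$. If $d=3$ then $F-f=u_2^2$ has one-sided derivatives $8$ and $4$ at $2$. Together with Example~\ref{ex2}, this shows that `Lipschitz' cannot be replaced by `differentiable' in Theorem~\ref{t1}, for any $d\geq 2$.
\end{ex}

\subsection{Ideals of codimension one}

\begin{ex}\label{ex4}
Let $p\equiv 2\pmod 3$, and let
$$R=k[[\tau^3,\tau^4,z_2,\ldots,z_d]],\qquad\fa=(\tau^3),\qquad I=(\tau^4,z_2,\ldots,z_d).$$
Let $\Gamma=\{0,3,4,6,7,8,\ldots\}$ be the semigroup generated by $3$ and $4$. Counting monomials, for $t\geq 0$ we get
$$H_q(t)=q^{d-1}\cdot\#\big\{w\in\{0,4,8\}\mid 3t+w-4q\notin\Gamma\big\}.$$
So $f_n(x)\to 3$ for $0<x<4/3$, and $f_n(x)\to 0$ for $x>4/3$. On the other hand, $f_n(4/3)=1$ if $q\equiv 1\pmod 3$, and $f_n(4/3)=2$ if $q\equiv 2\pmod 3$. Hence $\{f_n(4/3)\}_n$ diverges. The same two values occur if $\lfloor xq\rfloor$ is replaced by $\lceil xq\rceil$ in (\ref{def}), which is the convention of [MM].

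Thus the codimension hypothesis of Theorem~\ref{t1} is needed even for pointwise convergence away from the origin, and the shifts in Theorem~\ref{t2} cannot be omitted.
\end{ex}

\begin{thebibliography}{MMM}

\bibitem[B]{B} V. Bertella, {\it Hilbert function of local Artinian level rings in codimension two}, J. Algebra 321 (2009), 1429--1442.

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\it Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[C]{C} S. D. Cutkosky, {\it Multiplicities of graded families of linear series and ideals}, arXiv:1301.5613; see also {\it Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. 264 (2014), 55--113.

\bibitem[DT]{DT} S. Das and H. L. Truong, {\it Density functions for filtrations of graded ideals}, arXiv:2609.18335.

\bibitem[HW]{HW} R. Homs and A.-L. Winz, {\it Deformations of local Artin rings via Hilbert-Burch matrices}, arXiv:2309.06871.

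\bibitem[Mac]{Mac} F. S. Macaulay, {\it On a method of dealing with the intersections of plane curves}, Trans. Amer. Math. Soc. 5 (1904), 385--410.

\bibitem[Mat]{Mat} H. Matsumura, {\it Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MM]{MM} C. Meng and A. Mukhopadhyay, {\it $h$-function, Hilbert-Kunz density function and Frobenius-Poincar\'e function}, arXiv:2310.10270.

\bibitem[Mo]{Mo} P. Monsky, {\it The Hilbert-Kunz function}, Math. Ann. 263 (1983), 43--49.

\bibitem[S]{S} G. Seibert, {\it Complexes with homology of finite length and Frobenius functors}, J. Algebra 125 (1989), 278--287.

\bibitem[Ta]{Ta} W. D. Taylor, {\it Interpolating between Hilbert-Samuel and Hilbert-Kunz multiplicity}, J. Algebra 509 (2018), 212--239.

\bibitem[T]{T} V. Trivedi, {\it Hilbert-Kunz density function and Hilbert-Kunz multiplicity}, Trans. Amer. Math. Soc. 370 (2018), 8403--8428; arXiv:1510.03294.

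\bibitem[TW]{TW} V. Trivedi and K.-i. Watanabe, {\it Hilbert-Kunz density function for graded domains}, arXiv:2003.07035.

\end{thebibliography}

\end{document}
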